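# Ramsey bounds for generalized Schur equations with sides of any length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_{a,b}(r)$ be the least $N$ such that every $r$-coloring of $[N]$ contains a monochromatic solution to $x_1+\dots+x_a=y_1+\dots+y_b$, where $a>b$. We prove
$$S_{a,b}(r)\le \min\Big\{\big(4(a-b+2)\big)^r(r!)^{1/b},\ (12a/b)^r(r!)^{2/b}\Big\}.$$
The exponent of $r!$ is thus controlled by the shorter side alone. For $b\ge\log_2 r$ the second bound determines $S_{a,b}(r)^{1/r}$ up to an absolute constant factor. The proof works for ordered complete graphs. In that setting we show that a long left-hand side cannot substitute for a long right-hand side: for $b=1$ the Ramsey number is at least $r^{r/6-o(r)}$, whatever the value of $a$.

## 1. Introduction

Schur [8] proved that $x+y=z$ has a monochromatic solution in every $r$-coloring of $[N]$ once $N>er!$. Whether the factorial can be replaced by an exponential is still unknown. Cwalina and Schoen [2] found that longer equations allow better bounds, which led to the study of
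$$x_1+\dots+x_a=y_1+\dots+y_b,\qquad a>b\ge1. \tag{1}$$
Variables may take equal values. We write $d=a-b$, and we let $S_{a,b}(r)$ be the least $N$ for which every $r$-coloring of $[N]$ has a monochromatic solution to (1).

Most is known when $d=1$. Kościuszko [4] obtained a bound of order $C^r\sqrt{r!}$ for $b=2$. Miyazaki, Mulrenin, Pohoata and Zheng [6] proved $S_{b+1,b}(r)\le(2b+1)^r(r!)^{1/b}+1$, by sharpening a lemma of Axenovich, Cames van Batenburg, Janzer, Michel and Rundström [1]. Hegde, Lott, Petridis and Ponagandla [3] then reduced $2b+1$ to $3$.

For $d\ge2$, the bound in [6] comes from repeating a solution of a shorter equation $d$ times. This gives the exponent $1/\lfloor b/d\rfloor$ when $a\le 2b$. For $a>2b$, the bound stated there is $e(rL)!+1$ with $L$ of order $\log a$. For $b=1$, a bound of the shape $(Ca)^r r!$ goes back to Znám [10].

Our first result shows that $d$ need not affect the exponent. We state it for graphs. Consider a complete graph whose vertices are linearly ordered. A step of a walk is *forward* if it moves to a larger vertex and *backward* otherwise. A walk has *type* $(p,q)$ if it has $p$ forward and $q$ backward steps. Let $R_{a,b}(r)$ be the least $n$ such that every $r$-coloring of the edges of the ordered $K_n$ contains a monochromatic closed walk of type $(a,b)$.

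Given a coloring of $[N]$, give the edge $xy$ on $\{0,\dots,N\}$ the color of $|x-y|$. The step lengths of a monochromatic closed walk of type $(a,b)$ solve (1), so
$$S_{a,b}(r)\le R_{a,b}(r)-1. \tag{2}$$

**Theorem 1.1.** *Let $a>b\ge\ell\ge1$ and $r\ge1$. Then*
$$S_{a,b}(r)\le R_{a,b}(r)-1\le\left(4\left\lceil\frac{a-b}{b-\ell+1}\right\rceil+8\right)^{r}(r!)^{1/\ell}.$$

The choice $\ell=b$ gives the exponent $1/b$ for every $a$. For example, $S_{12,9}(r)\le20^r(r!)^{1/9}$, where [6] has the exponent $1/3$. For $a=2b$ the exponent drops from $1$ to $1/b$. A smaller choice of $\ell$ gives the correct dependence on $a/b$.

**Corollary 1.2.** *For all $a>b\ge1$ and $r\ge1$,*
$$(a/b)^r\le S_{a,b}(r)\le(12a/b)^r(r!)^{2/b}.$$
*In particular, if $b\ge\log_2r$, then $a/b\le S_{a,b}(r)^{1/r}\le48\,a/b$.*

For odd cycles, the exponent of $r!$ tends to zero as the cycle gets longer [1]. One might therefore hope for an exponent depending on the total length $a+b$. Our second result rules this out for any argument that passes through (2).

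**Theorem 1.3.** *For every $a\ge2$ we have $R_{a,1}(r)\ge r^{r/6-o(r)}$, where the $o(r)$ term does not depend on $a$.*

A closed walk of type $(a,1)$ is a monotone cycle, that is, an increasing path together with the edge joining its ends. We find one coloring that avoids monochromatic monotone cycles of all lengths. It comes from OpenAI's superexponential construction for triangles [7], which Steiner [9] has adapted to odd cycles. The construction is theirs. Our observation is that its color classes are Hasse diagrams.

These results fall short of the central questions in the area. We do not decide whether $S_{b+1,b}(r)$ is exponential in $r$ for any fixed $b$, and for $d=1$ we do not improve on [3]. Theorem 1.1 extends the method of [1, 3, 6] to all equations (1).

Section 2 contains the weighted deletion lemma. In Section 3 we prove Theorem 1.1 and Corollary 1.2, and in Section 4 we prove Theorem 1.3.

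## 2. A weighted deletion lemma

Fix an edge-coloring of an ordered complete graph. For a color $c$ and a vertex set $X$, let $N_c(X)$ be the set of vertices joined to some vertex of $X$ in color $c$. For a vertex $v$, let $Z_c(v;p,q)$ be the set of endpoints of color-$c$ walks of type $(p,q)$ starting at $v$. Then
$$N_c\big(Z_c(v;p,q)\big)\subseteq Z_c(v;p+1,q)\cup Z_c(v;p,q+1). \tag{3}$$

The next lemma is the argument of [3], with independent sets replaced by sets of bounded chromatic number. The weights come from [1] and [6].

**Lemma 2.1.** *Let $\ell,\chi\ge1$, and consider an $r$-coloring of the edges of an ordered $K_n$. Suppose that, for all $v$ and $c$ and whenever $1\le p+q\le\ell$, the color-$c$ graph induced on $Z_c(v;p,q)$ is $\chi$-colorable. Then $n\le(4\chi)^r(r!)^{1/\ell}$.*

*Proof.* Put $K_j=4\chi j^{1/\ell}$. Give a vertex $x$ that is incident with exactly $j$ colors the weight $w(x)=(K_1\cdots K_j)^{-1}$, and let $W$ be the total weight. Every weight is at least $(4\chi)^{-r}(r!)^{-1/\ell}$, so it is enough to prove $W\le1$.

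The hypothesis passes to induced subgraphs, so we may use induction on $n$. The case $n=1$ is clear. For $n\ge2$, choose a vertex $v$ incident with the fewest colors, say $k$ of them. Choose a color $c$ at $v$ with
$$w(N_c(v))\ge\frac{W-w(v)}{k}. \tag{4}$$

Call a nonempty set $I$ *admissible* if it spans no edge of color $c$ and each of its vertices is incident with color $c$. Suppose we delete $N_c(I)$, which is nonempty and disjoint from $I$. Each vertex of $I$ then loses the color $c$, so its weight is multiplied by at least $K_k$. No surviving vertex loses weight. If $w(N_c(I))\le(K_k-1)w(I)$, the total weight does not decrease, and $W\le1$ follows by induction.

We may therefore assume that every admissible $I$ satisfies
$$w(N_c(I))>(K_k-1)\,w(I)\ge3\chi k^{1/\ell}w(I). \tag{5}$$
We show that this is impossible.

Applying (5) to $\{v\}$ gives $w(v)<w(N_c(v))/3$. Together with (4), this yields $W\le\frac32k\,w(N_c(v))$. Since $N_c(v)=Z_c(v;1,0)\cup Z_c(v;0,1)$, one of these two sets, call it $Z_1$, has $w(Z_1)\ge W/(3k)$.

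Now let $Z=Z_c(v;p,q)$ be nonempty, with $1\le p+q\le\ell$. The heaviest class of a proper $\chi$-coloring of $Z$ is admissible and has weight at least $w(Z)/\chi$. Hence (5) gives
$$w(N_c(Z))>3k^{1/\ell}w(Z). \tag{6}$$
By (3) and (6), we can successively choose sets $Z_2,\dots,Z_\ell$, where $Z_i$ has the form $Z_c(v;p,q)$ with $p+q=i$, such that $w(Z_{i+1})\ge k^{1/\ell}w(Z_i)$. One more application of (6) gives
$$w(N_c(Z_\ell))>3k^{1/\ell}\cdot k^{(\ell-1)/\ell}\cdot\frac{W}{3k}=W,$$
a contradiction. ∎

## 3. Proofs of Theorem 1.1 and Corollary 1.2

When $d=1$ and $p+q\le b$, the sets $Z_c(v;p,q)$ are independent in a coloring with no monochromatic closed walk of type $(a,b)$. For larger $d$ they may span edges, but they contain no walk that advances too efficiently. The following lemma turns this into a coloring. Its second half is Minty's argument [5].

**Lemma 3.1.** *Let $d\ge1$ and $t\ge0$. Let $G$ be a finite ordered graph with no walk of type $(g+d,g)$ for any $0\le g\le t$. Then $G$ has chromatic number at most $\lceil d/(t+1)\rceil+2$.*

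*Proof.* Put $\kappa=\lceil d/(t+1)\rceil+1$. Give a walk of type $(f,g)$ the *score* $f-\kappa g$.

**Claim.** *No closed walk has positive score.*

Suppose that one does. Restart it at a position where the score of its initial segments is smallest, and traverse it repeatedly. Every initial segment of the resulting infinite walk has nonnegative score. Since $f-g\ge f-\kappa g$, the quantity $f-g$ tends to infinity along this walk, and it changes by $\pm1$ at each step.

Stop the first time that $f-g=d$. The last step is forward, so the preceding segment has type $(g+d-1,g)$. Its score is nonnegative, which gives
$$(\kappa-1)g\le d-1<(\kappa-1)(t+1).$$
Hence $g\le t$, and we have found a forbidden walk of type $(g+d,g)$. This proves the claim.

Let $h(x)$ be the largest score of a walk ending at $x$, allowing the walk with no steps. By the claim, removing a closed subwalk never lowers the score, so $h(x)$ is finite.

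If $x<y$ are adjacent, extending a walk along this edge in either direction gives $h(y)\ge h(x)+1$ and $h(x)\ge h(y)-\kappa$. Thus $1\le h(y)-h(x)\le\kappa$, and $h$ modulo $\kappa+1$ is a proper coloring. ∎

*Proof of Theorem 1.1.* Consider an $r$-coloring of the ordered $K_n$ with no monochromatic closed walk of type $(a,b)$. Inserting a step along an edge and back changes the type of a closed walk from $(f,g)$ to $(f+1,g+1)$. So there is no monochromatic closed walk of type $(j+d,j)$ for any $j\le b$.

Fix $v$, $c$ and $p,q$ with $1\le p+q\le\ell$, and write $Z=Z_c(v;p,q)$. Suppose that the color-$c$ graph on $Z$ contains a walk of type $(g+d,g)$ from $x$ to $y$, with $g\le b-\ell$. Form a closed walk in color $c$ from three pieces:

- a walk of type $(p,q)$ from $v$ to $x$;
- the given walk from $x$ to $y$;
- the reverse of a walk of type $(p,q)$ from $v$ to $y$.

The last piece has type $(q,p)$. The closed walk therefore has type $(j+d,j)$ with $j=p+q+g\le b$, which is impossible.

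By Lemma 3.1 with $t=b-\ell$, the color-$c$ graph on $Z$ has chromatic number at most
$$\chi=\left\lceil\frac{d}{b-\ell+1}\right\rceil+2.$$
Lemma 2.1 gives $n\le(4\chi)^r(r!)^{1/\ell}$. Together with (2), this proves the theorem. ∎

*Proof of Corollary 1.2.* Take $\ell=\lceil b/2\rceil$. Then $b-\ell+1>b/2$, so
$$\chi\le\frac{2d}{b}+3=\frac{2a}{b}+1\le\frac{3a}{b}.$$
This gives the upper bound. If $b\ge\log_2r$, then $(r!)^{2/b}\le r^{2r/b}\le4^r$, which gives the final assertion.

For the lower bound, put $\rho=a/b$, and give color $i$ to the integers in $[\rho^{i-1},\rho^i)$ for $1\le i\le r$. In color $i$, the left side of (1) is at least $a\rho^{i-1}$ and the right side is less than $b\rho^i=a\rho^{i-1}$. So the positive integers below $\rho^r$ can be colored without a monochromatic solution. ∎

## 4. Proof of Theorem 1.3

The two lemmas and the recursion below follow [7]; see also [9]. We include proofs because we need to keep track of orientations. Throughout, $H$ is a large integer and
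$$m=\lceil2H\ln H\rceil,\qquad s=m(m+1)+1,\qquad t=s\lceil\ln H\rceil.$$

**Lemma 4.1.** *There are maps $f,g\colon[H]^s\to[H]^s$ such that, for all $x,y\in[H]^s$, some $i\in[s]$ satisfies $x_i=f(y)_i$ or $y_i=g(x)_i$.*

*Proof.* For each $p\in[H]^m$, choose $\gamma(p)\in[H]^s$ uniformly and independently. Fix $m+1$ distinct words $p$. In a given coordinate, the vectors $\gamma(p)$ miss some symbol with probability at most $He^{-(m+1)/H}\le1/H$. There are at most $H^{m(m+1)}<H^s$ choices of the words. So we can fix $\gamma$ such that any $m+1$ distinct words display all $H$ symbols in some coordinate.

Set $g(x)=\gamma(x_1,\dots,x_m)$. For a given $y$, at most $m$ words $p$ have $\gamma(p)$ different from $y$ in every coordinate. List them as $p^1,\dots,p^h$. Put $f(y)_i=p^i_i$ for $i\le h$, and choose the other coordinates of $f(y)$ arbitrarily.

If $g(x)$ agrees with $y$ nowhere, then $(x_1,\dots,x_m)=p^i$ for some $i\le h$. In that case $x_i=f(y)_i$. ∎

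**Lemma 4.2.** *For $2\le j\le H$ there is a family $\mathcal P_j$ of at least $j^t(Ht^2)^{-s}$ subsets of $[jt]$, each of size $t$, such that $|P\setminus Q|\ge s$ for all distinct $P,Q\in\mathcal P_j$.*

*Proof.* There are $\binom{jt}{t}\ge j^t$ sets of size $t$. For each such $P$, the number of $t$-sets $Q$ with $|P\setminus Q|<s$ is at most $\sum_{i<s}(jt^2)^i\le(Ht^2)^s$. Choose the family greedily. ∎

*Proof of Theorem 1.3.* For $1\le j\le H$ we build a tournament $T_j$ whose arcs are colored from $[jt]$. We also build labels $\lambda_c\colon V(T_j)\to[j]$, one for each color $c$, such that:

1. $\lambda_c$ strictly decreases along every arc of color $c$;
2. there is no directed path $v_0\to\dots\to v_a$ in color $c$ with $a\ge2$ for which $v_0\to v_a$ is also an arc of color $c$.

Let $T_1$ be a single vertex with all labels equal to $1$.

For $j\ge2$, take one block $V_P$ for each $P\in\mathcal P_j$. On $V_P$ place a copy of $T_{j-1}$, with its labels, using the colors $[jt]\setminus P$. For $c\in P$, set $\lambda_c=j$ on all of $V_P$.

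For each unordered pair of distinct $P,Q\in\mathcal P_j$, fix distinct colors $\alpha_1,\dots,\alpha_s\in Q\setminus P$ and distinct colors $\beta_1,\dots,\beta_s\in P\setminus Q$. For $u\in V_P$ and $v\in V_Q$, put
$$x=(\lambda_{\alpha_i}(u))_{i\le s},\qquad y=(\lambda_{\beta_i}(v))_{i\le s}.$$
If $x_i=f(y)_i$ for some $i$, choose one such $i$ and add the arc $v\to u$ in color $\alpha_i$. Otherwise Lemma 4.1 provides an $i$ with $y_i=g(x)_i$, and we add the arc $u\to v$ in color $\beta_i$.

Each new arc of color $c$ runs from a block $V_P$ with $c\in P$ to a block $V_Q$ with $c\notin Q$. Its tail has label $j$ and its head has label at most $j-1$, so (1) holds. Moreover, the label $\lambda_c$ of the head is determined by the tail, the color and the block of the head.

To check (2), suppose that such a path and arc exist, with $v_0\in V_P$. If $c\notin P$, then no color-$c$ arc leaves $V_P$. The whole configuration lies in $V_P$, contradicting (2) for $T_{j-1}$.

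If $c\in P$, then $v_1$ lies in a block $V_Q$ with $c\notin Q$, and $v_2,\dots,v_a$ lie in the same block. Both $v_1$ and $v_a$ are heads of color-$c$ arcs from $v_0$ into $V_Q$, so $\lambda_c(v_1)=\lambda_c(v_a)$. This contradicts (1), since $a\ge2$. Hence (2) holds.

Now order $V(T_H)$ arbitrarily. Recolor an arc of color $c$ as $(c,+)$ if it points to the larger vertex, and as $(c,-)$ otherwise. A monotone cycle in color $(c,+)$ is a configuration forbidden by (2). So is a monotone cycle in color $(c,-)$, read from its largest vertex. Thus we have a $2Ht$-coloring with no monochromatic closed walk of type $(a,1)$ for any $a\ge2$.

Finally, $s\ln(Ht^2)=O(t)$, so Lemma 4.2 gives
$$\ln|V(T_H)|\ge t\ln H!-Hs\ln(Ht^2)=Ht\ln H-O(Ht).$$
The number of colors is $2Ht=H^{3+o(1)}$, and its values at consecutive $H$ have ratio tending to $1$. Given a large $r$, take the largest $H$ with $2Ht\le r$. Then
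$$\ln R_{a,1}(r)\ge(1-o(1))\,\frac r2\cdot\frac{\ln r}{3},$$
as required. ∎

## 5. Quantitative aspects

Combining Theorem 1.3 with Corollary 1.2, (2), and the case $b=1$ of Theorem 1.1 gives
$$\log R_{a,1}(r)=\Theta\big(r\log(ar)\big)$$
for all $a\ge2$ and all large $r$, with absolute implied constants.

For integers, Corollary 1.2 gives $\log S_{a,b}(r)=\Theta(r\log(a/b))$ whenever $a/b\ge\max\{2,r^{1/b}\}$. For fixed $a$ and $b$ the order of $\log S_{a,b}(r)$ remains open. The coloring in Section 4 is not translation invariant, so it gives no lower bound for $S_{a,1}(r)$. It does show that a bound $S_{a,1}(r)\le r^{cr}$ with $c<1/6$, for even one value of $a$, would have to use more about the integers than the reduction (2).
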